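\documentclass[10pt,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{observation}[thm]{Observation}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{assumption}[thm]{Assumption}
\newtheorem{question}[thm]{Question}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\om}{\omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\sse}{\subseteq}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\DeclareMathOperator{\Sur}{Sur}
\DeclareMathOperator{\tr}{tr}

\title{Weak indivisibility and the rational Urysohn space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the rational Urysohn space is weakly indivisible: if a subset omits some finite rational metric space, then its complement contains an isometric copy of the whole space. This answers a question of Nguyen Van Th\'e and Sauer, who proved the statement for integer distances and obtained it for rational distances up to an arbitrarily small error. We prove the same for the rational Urysohn sphere and, with no regularity assumption on the subset, for the complete Urysohn space, the Urysohn sphere, and $C[0,1]$.
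\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper belongs to the infinite Ramsey theory of ultrahomogeneous structures. It gives an exact partition theorem for the rational Urysohn space, a structure in which even single points have infinite big Ramsey degree. Throughout, embeddings and copies are isometric.

The Urysohn space $\bU$ is the complete separable ultrahomogeneous metric space into which all separable metric spaces embed. Its analogue of diameter $1$ is the Urysohn sphere $\bS$. For a nonzero countable subgroup $G$ of $\bR$, let $\bU_G$ be the Fra\"iss\'e limit of the finite metric spaces with distances in $G$. Then $\bU_\bQ$ is the \emph{rational Urysohn space}. The \emph{rational Urysohn sphere} $\bS_\bQ$ is obtained by allowing only distances in $\bQ\cap[0,1]$.

There are three standard forms of the pigeonhole principle for such spaces.

\begin{defn}
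Let $Y$ be a metric space.
\begin{enumerate}
\item $Y$ is \emph{indivisible} if for each $R\sse Y$, the space $Y$ embeds into $R$ or into $Y\setminus R$.
\item $Y$ is \emph{weakly indivisible} if for each finite $X\sse Y$ and each $R\sse Y$, either $X$ embeds into $R$ or $Y$ embeds into $Y\setminus R$.
\item $Y$ is \emph{age-indivisible} if for each finite $X\sse Y$ and each $R\sse Y$, the space $X$ embeds into $R$ or into $Y\setminus R$.
\end{enumerate}
\end{defn}

Each property implies the next. Both $\bU_\bQ$ and $\bS_\bQ$ are age-indivisible, as a special case of Ne\v{s}et\v{r}il's Ramsey theorem for metric spaces \cite{Nes}. Neither is indivisible, by work of Delhomm\'e, Laflamme, Pouzet, and Sauer \cite{DLPS}.

Positive infinite results for these spaces have been approximate. Building on a reduction of Lopez-Abad and Nguyen Van Th\'e \cite{LN}, Nguyen Van Th\'e and Sauer \cite{NS09} showed that for every finite partition of $\bS$ and every $\eps>0$, the $\eps$-neighborhood of some piece contains a copy of $\bS$. They then turned to weak indivisibility.

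\begin{thm}[Nguyen Van Th\'e and Sauer, \cite{NS10}]\label{thm.NS}
The space $\bU_\bZ$ is weakly indivisible. If $R\sse\bU_\bQ$ omits some finite rational metric space, then for each $\eps>0$ the $\eps$-neighborhood of $\bU_\bQ\setminus R$ contains a copy of $\bU_\bQ$.
\end{thm}

The second statement gives no information when the complement of $R$ is dense. Whether the $\eps$ can be removed was left open in \cite{NS10} and, to our knowledge, has remained so.

\begin{question}[\cite{NS10}]\label{q.NS}
Is $\bU_\bQ$ weakly indivisible?
\end{question}

We answer this by proving a partition theorem for arbitrary separable spaces.

\begin{thm}[Main Theorem]\label{thm.main}
Let $X$ be a finite metric space and $V$ a separable metric space. There is a separable metric space $\Omega$ such that for every $R\sse\Omega$, either $X$ embeds into $R$ or $V$ embeds into $\Omega\setminus R$.

If $V$ is countable and the distances of $X$ and $V$ lie in a countable subgroup $G$ of $\bR$, then $\Omega$ can be taken countable with distances in $G$.
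\end{thm}

It follows that $\bU_\bQ$ is weakly indivisible. So are all the spaces $\bU_G$, as well as $\bS_\bQ$, $\bU$, $\bS$, and $C[0,1]$ (Corollary \ref{cor.Urysohn}).

Our end-homogeneity step and our terminology echo the work of Chodounsk\'y, Dobrinen, and Weinert \cite{CDW} on chains in the pseudotree. They permit only one coordinate to range over infinitely many rays. They homogenize one ray at a time with a theorem about finitely branching trees, and fuse the results into an end-homogeneous subtree. Their diaries record only first changes, which keeps the number of diaries finite.

Here the one unbounded parameter is the distance of a point from a base point. Once it is bounded, the point is described by a word over a finite alphabet, and its diary records the first appearances of the symbols. In \cite{CDW}, a forcing argument then makes the colors on different rays agree. For general colorings of $\bU_\bQ$ no such step is possible. We show instead that if $R$ omits $X$, then every diary we use already has the desired color.

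Our pigeonhole principle is the Carlson--Simpson Theorem \cite{CS}, which Hubi\v{c}ka \cite{Hub} brought into the study of big Ramsey degrees. Bice, de Rancourt, Hubi\v{c}ka, and Kone\v{c}n\'y \cite{BRHK23,BRHK25} applied it to approximate Ramsey theorems for $\bS$, and the pseudometric in Definition \ref{def.delta} adapts the one they use on sequences of numbers. We add two ingredients. The first is a space of letters which handles unbounded distances while giving each ball of $V$ a totally bounded set of letters. The second is Lemma \ref{lem.rigid}, which recovers exact distances from approximate information about words.

Section \ref{sec.coding} constructs $\Omega$ and the coding tree of a subset of $\Omega$. Section \ref{sec.diaries} defines diaries and outlines the argument. Section \ref{sec.Ramsey} proves the end-homogeneity theorem. The Main Theorem and its consequences are proved in Section \ref{sec.main}.

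\section{Coding trees for metric spaces}\label{sec.coding}

We prove the two parts of the Main Theorem together, under the following conventions.

\begin{assumption}\label{assum}
In the \emph{separable case}, $V$ is separable and $G=\bR$. In the \emph{countable case}, $V$ is countable and $G$ is a countable subgroup of $\bR$ containing the distances of $X$ and $V$.

The theorem is trivial if $V$ is empty or $|X|\le1$. So let $X=\{x_0,\dots,x_{m-1}\}$ with $m\ge2$, fix $o\in V$, and write $|v|=d(o,v)$. After rescaling, we may assume that $1\in G$. Let $D$ be the diameter of $X$, and let $4\eps$ be its least nonzero distance.
\end{assumption}

It is natural to code $v\in V$ by its distances to the members of a dense sequence $(z_n)$. These distances are unbounded in $n$ when $V$ is unbounded. Subtracting $\lfloor|z_n|\rfloor$ makes them bounded, but the subtracted integer must still be known to the points near $z_n$. We store it as the name of a ray in a tree whose rays separate very slowly.

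Take a half-line, called the \emph{spine}, and for each $h\in\om$ attach a new half-line to it at distance $h/2$ from the origin. Give the resulting tree its path metric. The \emph{$h$-th ray} starts at the origin, follows the spine to $h/2$, and continues along the half-line attached there. Let $[r,h]$ be the point of this ray at distance $r$ from the origin. Thus
\begin{equation}\label{eq.comb}
d([r,g],[r',h])=
\begin{cases}
|r-r'| & \text{if } g=h,\\
r+r'-\min\{2r,2r',g,h\} & \text{if } g\ne h.
\end{cases}
\end{equation}
Put
\[
C=\{[r,h]: r\in G,\ r\ge0,\ h\in\om\},\qquad C_h=\{[r,h]: r\in G,\ r\ge h\}.
\]
By (\ref{eq.comb}),
\begin{equation}\label{eq.tail}
d([r,g],C_h)=
\begin{cases}
\max\{h-r,0\} & \text{if } g=h,\\
r+h-\min\{2r,g,h\} & \text{if } g\ne h.
\end{cases}
\end{equation}
In particular, $d([r,g],C_h)\ge r$ whenever $g\ne h$.

\begin{defn}[Letters]
The space of \emph{letters} is $L=C\times G\times X$, with the maximum metric. For $a=(c,b,x)\in L$ and $h\in\om$, let
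\[
\varphi_h(a)=\max\{d(c,C_h),\,|b+h|\}.
\]
For $a,a'\in L$, define
\[
\rho(a)=\min_{h\in\om}\varphi_h(a),\qquad
\sigma(a,a')=\min_{h\in\om}\big(\varphi_h(a)+\varphi_h(a')\big).
\]
\end{defn}

The minima exist because $\varphi_h(a)\to\infty$ as $h\to\infty$. Each $\varphi_h$ is $1$-Lipschitz and, by (\ref{eq.tail}), takes its values in $G$. Hence $\rho$ is $1$-Lipschitz, $\sigma$ is symmetric and $G$-valued, and
\begin{equation}\label{eq.sigma}
\begin{gathered}
\sigma(a,a'')\le\sigma(a,a')+d(a',a''),\\
\sigma(a,a')\ge\rho(a)+\rho(a'),\qquad \sigma(a,a)=2\rho(a).
\end{gathered}
\end{equation}

\begin{observation}\label{obs.tb}
Every bounded subset of $L$ is totally bounded.
\end{observation}

\begin{proof}
For $k\in\om$, all rays with index at least $2k$ agree up to distance $k$ from the origin. So each bounded subset of $C$ lies in a finite union of segments. Bounded subsets of $G$ are totally bounded, and $X$ is finite.
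\end{proof}

When two sequences of letters are read side by side, each position proposes a lower bound $d$ and an upper bound $\sigma$ for their distance. In case of conflict, the earlier position has priority.

\begin{defn}\label{def.delta}
For $s,t\in L^\om$, let
\begin{equation}\label{eq.delta}
\delta(s,t)=\sup_{n\in\om}\ \min\big\{d(s_n,t_n),\ \sigma(s_0,t_0),\dots,\sigma(s_{n-1},t_{n-1})\big\}.
\end{equation}
\end{defn}

\begin{lem}
The function $\delta$ is a pseudometric on $L^\om$.
\end{lem}

\begin{proof}
It is symmetric, it vanishes on the diagonal, and it is finite since $\delta(s,t)\le\max\{d(s_0,t_0),\sigma(s_0,t_0)\}$. Note that $\delta(s,t)\le\alpha$ if and only if for every $n$ with $d(s_n,t_n)>\alpha$ there is $j<n$ with $\sigma(s_j,t_j)\le\alpha$.

Suppose that $\delta(s,y)\le\alpha$, $\delta(y,t)\le\beta$, and $d(s_n,t_n)>\alpha+\beta$. There is a least $n'\le n$ such that $d(s_{n'},y_{n'})>\alpha$ or $d(y_{n'},t_{n'})>\beta$. By symmetry, assume the former. Then $\sigma(s_j,y_j)\le\alpha$ for some $j<n'$, and $d(y_j,t_j)\le\beta$ by the minimality of $n'$. By (\ref{eq.sigma}), $\sigma(s_j,t_j)\le\alpha+\beta$. Therefore $\delta(s,t)\le\alpha+\beta$.
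\end{proof}

\begin{defn}[The space $\Omega$]
In the separable case, call $s\in L^\om$ \emph{admissible} if $\inf_n\rho(s_n)=0$. In the countable case, call $s$ \emph{admissible} if $\rho(s_n)=0$ for some $n$. Let $\Omega$ be the metric space obtained from the admissible sequences by identifying those at $\delta$-distance $0$.
\end{defn}

\begin{lem}\label{lem.size}
The space $\Omega$ is separable. In the countable case, it is countable and its distances lie in $G$.
\end{lem}

\begin{proof}
If $s$ and $t$ agree at positions $0,\dots,n$, then $\delta(s,t)\le\sigma(s_n,s_n)=2\rho(s_n)$. So every admissible sequence is a $\delta$-limit of eventually constant sequences. Since $L$ is separable, the eventually constant sequences are separable in the supremum metric, which dominates $\delta$. Hence $\Omega$ is separable.

In the countable case, every admissible sequence is at distance $0$ from an eventually constant one, and there are only countably many of these. For two eventually constant sequences, the terms in (\ref{eq.delta}) take finitely many values, all in $G$.
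\end{proof}

We next code $V$ in $\Omega$. Choose points $z_n\in V$, for $n\ge m$, which form a dense set and which in the countable case exhaust $V$. By inserting repetitions of $o$, arrange that $|z_n|\le n$. Let $h_n=\lfloor|z_n|\rfloor$.

\begin{defn}
The \emph{code} of $v\in V$ is the sequence $s^v\in L^\om$ given by
\[
s^v_n=
\begin{cases}
\big([0,0],\ |v|+D,\ x_n\big) & \text{if } n<m,\\
\big([\,|v|,h_n],\ d(v,z_n)-h_n,\ x_0\big) & \text{if } n\ge m.
\end{cases}
\]
The \emph{level} of $v$ is the least integer $k\ge m$ such that $|v|\le k+D$.
\end{defn}

\begin{lem}\label{lem.code}
The codes have the following properties.
\begin{enumerate}
\item For every surjection $W:\om\to\om$, the map $v\mapsto s^v\circ W$ induces an embedding of $V$ into $\Omega$.
\item For each $k\ge m$, the letters occurring in codes of points of level $k$ form a bounded subset of $L$.
\item If $v$ has level $k$, then $\rho(s^v_n)\ge D$ for all $n<k$.
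\end{enumerate}
\end{lem}

\begin{proof}
For $n<m$ we have $\varphi_h(s^v_n)\ge|v|+D$ for every $h$. For $n\ge m$ we have $h_n-|v|\le|z_n|-|v|\le d(v,z_n)$, so (\ref{eq.tail}) gives
\begin{equation}\label{eq.phi}
\varphi_{h_n}(s^v_n)=d(v,z_n),\qquad \varphi_h(s^v_n)\ge|v|\quad\text{for } h\ne h_n.
\end{equation}

(1) By (\ref{eq.phi}), $\rho(s^v_n)\le d(v,z_n)$ for $n\ge m$. So $s^v$ is admissible, and so is $s^v\circ W$.

Let $u,v\in V$. For all $n$ and $h$, the sum $\varphi_h(s^u_n)+\varphi_h(s^v_n)$ is either at least $|u|+|v|$ or equal to $d(u,z_n)+d(v,z_n)$. Each coordinate of $s^v_n$ is a $1$-Lipschitz function of $v$. Hence
\[
d(s^u_n,s^v_n)\le d(u,v)\le\sigma(s^u_n,s^v_n)\qquad\text{for all } n.
\]
Since $W$ is onto, it follows that
\[
\delta(s^u\circ W,s^v\circ W)=\sup_n d(s^u_n,s^v_n).
\]
This supremum is at most $d(u,v)$. It is at least $\sup_n|d(u,z_n)-d(v,z_n)|$, which equals $d(u,v)$ by density.

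(2) The first coordinate of $s^v_n$ is within $|v|$ of the origin. The second has absolute value at most $|v|+\max\{1,D\}$.

(3) The case $n<m$ was noted above. If $m\le n<k$, then the minimality of $k$ gives $|v|>n+D\ge|z_n|+D$. Thus both $|v|$ and $d(v,z_n)$ are at least $D$, and (\ref{eq.phi}) applies.
\end{proof}

By Observation \ref{obs.tb}, there is a partition $\Lambda$ of $L$ into countably many sets of diameter at most $\eps$ such that each bounded set meets only finitely many of them. To obtain one, fix a letter $a_*$ and split each shell $\{a: j\le d(a,a_*)<j+1\}$, $j\in\om$, into finitely many small pieces. We call the members of $\Lambda$ \emph{cells}. Since distinct points of $X$ are at distance at least $4\eps$, all letters in a cell have the same $X$-coordinate.

For $k\ge m$, let $\Lambda_k$ be the set of cells containing a letter from the code of some point of level $k$. By Lemma \ref{lem.code}(2), each $\Lambda_k$ is finite.

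\begin{defn}[Coding tree]
The \emph{trace} of $s\in L^\om$ is the word $\tr(s)\in\Lambda^\om$ whose $n$-th entry is the cell containing $s_n$. The \emph{coding tree} of a set $R\sse\Omega$ is
\[
T_R=\{\tr(s)\restriction n:\ n\in\om,\ s\text{ is admissible and represents a point of }R\}.
\]
We write $[T_R]\sse\Lambda^\om$ for its set of infinite branches.
\end{defn}

Give $\Lambda$ the discrete topology and $\Lambda^\om$ the product topology. Then $[T_R]$ is closed, whatever $R$ may be. This is why the Main Theorem needs no regularity assumption on $R$.

\section{Diaries and outline of the proof of the Main Theorem}\label{sec.diaries}

\subsection{Diaries}

\begin{defn}[Diaries]
Let $w\in\Lambda^\om$ have finite range, and let $k\ge1$. The \emph{$k$-diary} of $w$ is the finite sequence
\[
\Delta_k(w)=\langle w_0,\dots,w_{k-1},c_1,\dots,c_q\rangle,
\]
where $c_1,\dots,c_q$ are the cells which occur in $w$ but not among $w_0,\dots,w_{k-1}$, listed in order of first appearance.
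\end{defn}

A word in $\Lambda_k^\om$ has a $k$-diary of length at most $k+|\Lambda_k|$. So these words have only finitely many $k$-diaries.

For $1\le j\le\om$, a surjection $f:\om\to j$ is \emph{rigid} if $\min f^{-1}(i)$ increases with $i$. In that case $f(n)\le n$ for all $n$. For finite $k$ with $1\le k\le j$, let $\Sur_k(j)$ be the set of rigid surjections $f:\om\to j$ such that $f(n)=n$ for all $n<k$. It carries the topology of pointwise convergence. If $f\in\Sur_k(j)$ and $U\in\Sur_k(\om)$, then $f\circ U\in\Sur_k(j)$.

\begin{observation}\label{obs.diary}
Let $w\in\Lambda^\om$ have finite range, and let $\Delta=\Delta_k(w)$ have length $j$.
\begin{enumerate}
\item There is $f\in\Sur_k(j)$ with $w=\Delta\circ f$.
\item If $U\in\Sur_k(\om)$, then $\Delta_k(w\circ U)=\Delta$.
\end{enumerate}
\end{observation}

\begin{proof}
For (1), let $f(n)=n$ for $n<k$. For $n\ge k$, let $f(n)$ be the least $i$ with $\Delta(i)=w_n$. For (2), note that $w\circ U$ has the same first $k$ entries and the same range as $w$. Rigidity of $U$ preserves the order of first appearances.
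\end{proof}

\subsection{Outline of the proof}

Let $R\sse\Omega$ omit $X$. By Lemma \ref{lem.code}(1), every surjection $W:\om\to\om$ gives a copy of $V$ in $\Omega$. We look for a $W$ whose copy misses $R$, in three steps.
\begin{enumerate}
\item[I.] There is a single $W$ such that, for all $k\ge m$ and $w\in\Lambda_k^\om$, the $k$-diary of $w$ determines whether $w\circ W\in[T_R]$.
\item[II.] If $v$ has level $k$, then repeating any one of the first $m$ letters of $s^v$ at position $k$ does not change the $k$-diary of its trace. This gives $m$ sequences.
\item[III.] After composition with $W$, any $m$ points which follow the traces of these sequences far enough form an exact copy of $X$.
\end{enumerate}
So if $s^v\circ W$ represented a point of $R$, then $R$ would contain a copy of $X$. Step I is Theorem \ref{thm.end}. Steps II and III are carried out in Subsection \ref{subsec.proof}.

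\section{A Carlson--Simpson variant for diaries}\label{sec.Ramsey}

\subsection{A fusion lemma}

\begin{lem}\label{lem.fusion}
Let $k\ge1$, and let $U_j\in\Sur_j(\om)$ for each $j\ge k$. Then the maps $P_j=U_j\circ\dots\circ U_k$ converge pointwise to a member of $\Sur_k(\om)$.
\end{lem}

\begin{proof}
Each $P_j$ belongs to $\Sur_k(\om)$. If $P_j(n)\le j$, then every $U_i$ with $i>j$ fixes $P_j(n)$, so $P_i(n)=P_j(n)$ for all $i\ge j$. Since $P_j(n)\le n$, this applies once $j\ge n$. Hence the pointwise limit $P$ exists, and it is the identity on $k$.

Given $j\ge k$, let $p$ be least with $P_j(p)=j$. All values of $P_j$ on $[0,p]$ are at most $j$, so $P$ agrees with $P_j$ there. Thus $P$ takes the values $0,\dots,j$, and their first appearances are in increasing order. As $j$ was arbitrary, $P$ is a rigid surjection onto $\om$.
\end{proof}

\subsection{End-homogeneity}

The only Ramsey theorem we quote is the Dual Ramsey Theorem with a finite alphabet.

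\begin{thm}[Carlson and Simpson, {\cite[Theorem 2.2]{CS}}]\label{thm.CS}
Let $1\le k\le j<\om$. For every Borel coloring of $\Sur_k(j)$ with finitely many colors, there is $U\in\Sur_k(\om)$ such that $\{f\circ U:f\in\Sur_k(j)\}$ is monochromatic.
\end{thm}

In the language of \cite{CS}, the first $k$ positions form the alphabet $A$, and the members of $\Sur_k(j)$ are the $A$-partitions with $j-k$ free blocks.

\begin{lem}\label{lem.onelevel}
Let $K\sse\Lambda^\om$ be Borel and let $k\ge m$. There is $U\in\Sur_k(\om)$ such that for $w\in\Lambda_k^\om$, whether $w\circ U\in K$ depends only on $\Delta_k(w)$.
\end{lem}

\begin{proof}
Say that $U$ \emph{decides} a diary $\Delta$ if the set
\[
\{w\circ U: w\in\Lambda_k^\om,\ \Delta_k(w)=\Delta\}
\]
is contained in $K$ or disjoint from $K$. By Observation \ref{obs.diary}(2), if $U$ decides $\Delta$, then so does $U'\circ U$ for every $U'\in\Sur_k(\om)$.

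Given $U\in\Sur_k(\om)$ and a $k$-diary $\Delta$ of length $j$, color $f\in\Sur_k(j)$ according to whether $\Delta\circ f\circ U\in K$. This coloring is Borel, so Theorem \ref{thm.CS} gives a homogeneous $U'\in\Sur_k(\om)$. By Observation \ref{obs.diary}(1), $U'\circ U$ decides $\Delta$. Starting from the identity, repeat this for each of the finitely many $k$-diaries of words in $\Lambda_k^\om$.
\end{proof}

\begin{thm}[End-homogeneity]\label{thm.end}
Let $K\sse\Lambda^\om$ be Borel. There is a rigid surjection $W:\om\to\om$ such that for every $k\ge m$ and all $w,w'\in\Lambda_k^\om$ with $\Delta_k(w)=\Delta_k(w')$,
\[
w\circ W\in K\iff w'\circ W\in K.
\]
\end{thm}

\begin{proof}
Let $W_{m-1}$ be the identity. For $k\ge m$, apply Lemma \ref{lem.onelevel} to the Borel set $\{w:w\circ W_{k-1}\in K\}$ to obtain $U_k\in\Sur_k(\om)$, and put $W_k=U_k\circ W_{k-1}$. Then for $w\in\Lambda_k^\om$, whether $w\circ W_k\in K$ depends only on $\Delta_k(w)$.

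By Lemma \ref{lem.fusion}, the maps $W_k$ converge pointwise to a rigid surjection $W$. Fix $k\ge m$. The same lemma, applied to $U_{k+1},U_{k+2},\dots$, gives $W=P\circ W_k$ for some $P\in\Sur_{k+1}(\om)\sse\Sur_k(\om)$. If $w,w'\in\Lambda_k^\om$ have the same $k$-diary, then so do $w\circ P$ and $w'\circ P$. The conclusion now follows from the property of $W_k$.
\end{proof}

\section{Proof of the Main Theorem}\label{sec.main}

\subsection{Exact distances from traces}\label{subsec.proof}

Let $v\in V$ have level $k$. For $i<m$, define
\[
t^{v,i}=\langle s^v_0,\dots,s^v_{k-1},\ s^v_i,\ s^v_k,\ s^v_{k+1},\dots\rangle.
\]
Since $i<m\le k$, the inserted letter already occurs among the first $k$. Therefore
\begin{equation}\label{eq.samediary}
\tr(t^{v,i})\in\Lambda_k^\om\qquad\text{and}\qquad
\Delta_k(\tr(t^{v,i}))=\Delta_k(\tr(s^v)).
\end{equation}

\begin{lem}\label{lem.rigid}
Let $v\in V$ and let $W:\om\to\om$ be a rigid surjection. There is $q\in\om$ with the following property. Suppose $y^0,\dots,y^{m-1}\in L^\om$, and each $\tr(y^i)$ agrees with $\tr(t^{v,i})\circ W$ at positions $0,\dots,q$. Then
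\[
\delta(y^i,y^j)=d(x_i,x_j)\qquad\text{for all } i,j<m.
\]
\end{lem}

\begin{proof}
Let $k$ be the level of $v$. Since $s^v$ is admissible, there is $N$ with $\rho(s^v_N)\le\eps$. By Lemma \ref{lem.code}(3), $N\ge k$, so $t^{v,i}_{N+1}=s^v_N$ for all $i<m$. Let $p$ and $q$ be the first positions at which $W$ takes the values $k$ and $N+1$, respectively. By rigidity, $p<q$, and $W(n)<k$ for all $n<p$.

Fix $i\ne j$ and put $r=d(x_i,x_j)$, so that $4\eps\le r\le D$. We verify four statements.
\begin{enumerate}
\item[(a)] \emph{If $n\le q$ and $W(n)\ne k$, then $d(y^i_n,y^j_n)\le\eps$.}
The sequences $t^{v,i}$ and $t^{v,j}$ differ only at position $k$, so $y^i_n$ and $y^j_n$ lie in the same cell.

\item[(b)] \emph{If $n\le q$ and $W(n)=k$, then $d(y^i_n,y^j_n)=r$.}
These letters lie in the cells of $s^v_i$ and $s^v_j$, so their $X$-coordinates are $x_i$ and $x_j$. The letters $s^v_i$ and $s^v_j$ agree in the other two coordinates. In each of those coordinates, $y^i_n$ and $y^j_n$ are therefore within $2\eps<r$ of each other.

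\item[(c)] \emph{If $n<p$, then $\sigma(y^i_n,y^j_n)\ge r$.}
Both letters are within $\eps$ of $s^v_{W(n)}$, and $W(n)<k$. By Lemma \ref{lem.code}(3) and (\ref{eq.sigma}), $\sigma(y^i_n,y^j_n)\ge2(D-\eps)\ge D$.

\item[(d)] \emph{$\sigma(y^i_q,y^j_q)\le r$.}
Both letters are within $\eps$ of $s^v_N$. By (\ref{eq.sigma}), $\sigma(y^i_q,y^j_q)\le2\rho(s^v_N)+2\eps\le4\eps$.
\end{enumerate}

Now consider the terms of the supremum (\ref{eq.delta}) defining $\delta(y^i,y^j)$. Those with $n\le q$ are at most $r$ by (a) and (b). Those with $n>q$ are at most $r$ by (d). The term with $n=p$ equals $r$ by (b) and (c). Hence $\delta(y^i,y^j)=r$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.main}]
Work under Assumption \ref{assum}. By Lemma \ref{lem.size}, $\Omega$ is separable, and in the countable case it is countable with distances in $G$.

Suppose that $X$ does not embed into $R\sse\Omega$. Apply Theorem \ref{thm.end} to the closed set $K=[T_R]$ to obtain $W$. By Lemma \ref{lem.code}(1), the sequences $s^v\circ W$, for $v\in V$, represent a copy of $V$ in $\Omega$. We claim that this copy is disjoint from $R$.

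Suppose instead that $s^v\circ W$ represents a point of $R$. Then
\[
\tr(s^v)\circ W=\tr(s^v\circ W)\in[T_R].
\]
By (\ref{eq.samediary}) and the choice of $W$, we have $\tr(t^{v,i})\circ W\in[T_R]$ for every $i<m$. Take $q$ from Lemma \ref{lem.rigid}. By the definition of $T_R$, for each $i<m$ there is a sequence $y^i$ which represents a point of $R$ and whose trace agrees with $\tr(t^{v,i})\circ W$ at positions $0,\dots,q$. By Lemma \ref{lem.rigid}, these $m$ points form a copy of $X$ in $R$, a contradiction.
\end{proof}

\subsection{The Urysohn spaces}

We can now answer Question \ref{q.NS}.

\begin{cor}\label{cor.Urysohn}
The following spaces are weakly indivisible:
\begin{enumerate}
\item $\bU_G$ for every nonzero countable subgroup $G$ of $\bR$, and in particular $\bU_\bQ$;
\item every separable metric space into which all separable metric spaces embed, and in particular $\bU$ and $C[0,1]$;
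\item the spheres $\bS_\bQ$ and $\bS$.
\end{enumerate}
\end{cor}

\begin{proof}
Let $Y$ be one of these spaces, let $X\sse Y$ be finite, and let $R\sse Y$. Apply Theorem \ref{thm.main} with $V=Y$, using its second part for $\bU_G$ and $\bS_\bQ$.

Every countable metric space with distances in $G$ embeds into $\bU_G$. So in cases (1) and (2) we may regard $\Omega$ as a subspace of $Y$. Then either $X$ embeds into $R\cap\Omega$ or $Y$ embeds into $\Omega\setminus R$. The space $C[0,1]$ falls under (2) by the Banach--Mazur Theorem.

In case (3), replace the metric $\delta$ on $\Omega$ by $\min\{\delta,1\}$. Copies of $X$ and $Y$ remain copies, since they have diameter at most $1$. The truncated space embeds into $Y$, and we conclude as before.
\end{proof}

\begin{rem}
In the Main Theorem, ``finite'' cannot be weakened to ``countable and totally bounded''. This follows from the coloring by annuli used in \cite{DLPS}, which we recall.

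Let $(y_n)$ be dense in a metric space $Y$. Given $y\in Y$, take the least $n$ with $d(y,y_n)<1/3$. Color $y$ by the parity of the integer $j$ satisfying
\[
1-2^{-j}\le 3\,d(y,y_n)<1-2^{-j-1}.
\]
Let $I\sse Y$ be a copy of $\bQ\cap[0,1]$, and let $n$ be least such that $I$ meets the open ball of radius $1/3$ about $y_n$. On $I$, the $1$-Lipschitz function $d(\cdot,y_n)$ takes a value below $1/3$ and a value at least $1/2$, and its range is dense between them. So $I$ receives both colors. Hence the theorem would fail for $X=V=\bQ\cap[0,1]$.
\end{rem}

\subsection{Further directions}

Two questions are not settled here. The first is whether every countable Urysohn space is weakly indivisible, whatever its distance set. Our construction uses sums and differences of distances, so it applies only to subgroups of $\bR$ and their truncations.

The second is to determine the infinite spaces $X$ such that every subset of $\bU_\bQ$ omitting $X$ is disjoint from a copy of $\bU_\bQ$. The remark above rules out the rational interval. Spaces with finitely many distances are a natural next case.

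\end{document}
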